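# Loop Quantum Cosmology without a Clock: Physical States and the Bounce for General Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact singularity resolution in loop quantum cosmology usually relies on a matter clock, which an inflaton potential destroys. We construct the quantum theory without a clock, for flat and open models with a positive cosmological constant. For any quantum matter obeying operator versions of the weak and null energy conditions, the regularized group average obeys a matter-independent bound and converges for almost every $\Lambda$. For a class that includes a massive self-interacting inflaton and back-reacting tensor modes, it converges for every subcritical $\Lambda>0$. In that class we identify all physical states, obtain the inner product in closed form, and show that each state has contracting and expanding de Sitter branches of equal norm.

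## I. Introduction and Summary

The central result of loop quantum cosmology (LQC), as presented by Agullo and Corichi [1], is that physical states bounce and their energy density is bounded. Its exact derivation [2] uses a massless scalar field as both matter source and internal time. Inflation requires a potential, and the field is then no longer a clock. The inflationary background is therefore treated in [1] with effective equations, and the perturbations as test fields.

This gap is still present. For the quadratic potential, the recent review [3] reports only preliminary numerical evidence that the bounce survives in the exact theory. One can add a reference field such as dust [4, 5], at the price of an extra degree of freedom. One can also label formal solutions by their data at the smallest volume [6], or approximate the constraint [7].

The clock-free alternative is group averaging [8]. Kamiński, Lewandowski and Pawłowski carried it out for $\Lambda>0$ and a massless field, under assumptions on the asymptotics of eigenfunctions [9]. Their analysis, which is the closest to ours, uses the conservation of the scalar momentum. With a potential, the matter Hamiltonians at different volumes do not commute, and to our knowledge convergence of the average has not been established.

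We establish it here. The paper has three parts, each occupying one section.

**1) The constraint for general matter.** We allow any matter Hilbert space. The energy density is only required to be non-negative and non-increasing with the volume. A further condition singles out the class that contains the inflationary model of [1].

**2) Convergence of group averaging.** The constraint is a difference equation with unbounded operator coefficients. We find a quadratic form that is exactly monotone along its solutions. This bounds the Green function uniformly in the regulator and in the matter content, and leads to the existence of the limit.

**3) Physical states and singularity resolution.** In the inflationary class, the physical states are exactly the polynomially bounded solutions for which

$$\|u\|^2_{\rm phy}=\sqrt{\frac{\rho_\Lambda}{\rho_{\max}-\rho_\Lambda}}\;\sum_{n\ge0}\big\langle u_{n+1}-u_n,\,(q_{n+1}^{-1}-q_n^{-1})(u_{n+1}-u_n)\big\rangle \tag{1.1}$$

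is finite. Here $q_n$ is the total energy density at the $n$-th volume in units of $\rho_{\max}/4$, and $q_0^{-1}:=0$. We show that such states exist, that all of them bounce, and that they obey a density bound. No semiclassical or test field approximation is made. The complete statement is in Section IV C and its limitations are in Section IV D.

Several tools are adapted from elsewhere. The monotone form is a discrete, operator-valued relative of the Sonin–Pólya function [10]. Similar ideas underlie commutator estimates for repulsive potentials [11] and Turán determinants of block Jacobi matrices [12]. Selecting a limit by a radiation condition is classical [13], and our virial argument follows [14]. A relation between group averaging and asymptotic fluxes was found for Wheeler–DeWitt models in [15].

Inner products are antilinear in the first argument. For $A\geq0$ we write $A[\chi]=\|A^{1/2}\chi\|^2$, and operator inequalities are meant in the sense of forms. We use the fact that inversion reverses the order of strictly positive operators. The letters $c,C$ denote positive constants independent of the volume and of all regulators.

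## II. The constraint for general matter

### A. Kinematics and energy conditions

We keep the notation of [1], with $\rho_{\max}=3/(8\pi G\gamma^2\lambda^2)$. We work with even states on the lattice $\nu=4\lambda n$, where the volume is $V_n=8\pi\gamma\lambda\ell_{\rm Pl}^2\,n$. Matter has a separable Hilbert space $\mathfrak h$, and its energy density at volume $V_n$ is a self-adjoint operator $\rho_n$. Set $\rho_\Lambda=\Lambda/8\pi G$.

In the factor ordering of [4], the constraint for proper time is

$$\hat V^{1/2}\big(\hat\rho+\rho_\Lambda-\rho_{\max}\sin^2\lambda{\rm b}\big)\hat V^{1/2}\,\Psi=0 .$$

The zero-volume state decouples. In terms of $u_n=\sqrt n\,\Psi_n\in\mathfrak h$, with $u_0=0$, the constraint reads

$$(Lu)_n:=u_{n+1}-2u_n+u_{n-1}+q_nu_n=0,\qquad q_n=\frac{4(\rho_n+\rho_\Lambda)}{\rho_{\max}},\qquad n\ge1. \tag{2.1}$$

The ordering used in [1] is discussed in Section IV D. We assume $0<\rho_\Lambda<\rho_{\max}$ and define $\theta\in(0,\pi)$, $\mu$ and $\kappa$ by

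$$\mu=\frac{4\rho_\Lambda}{\rho_{\max}}=4\sin^2\frac\theta2,\qquad \kappa=\cot\frac\theta2=\sqrt{\frac4\mu-1}.$$

Classically $\rho+P=-V\,\partial\rho/\partial V$ at fixed canonical matter variables. The weak and null energy conditions thus take the following operator form, which we assume throughout:

- **(E1)** $\rho_n\ge0$.
- **(E2)** $\rho_{n+1}\le\rho_n$.

The strongest results need one more condition.

- **(E3)** $\mathfrak h=L^2(\mathbb R^d)\otimes\mathfrak h'$ with $d\geq0$, and $\rho_n=T_n+U(\phi)$ as a form sum, where
$$T_n=-\frac{\hbar^2\nabla_\phi^2}{2V_n^2}+\frac{\phi\cdot K\phi}{V_n^{2/3}}+\rho_n' .$$
The matrix $K$ is non-negative. The potential is $C^1$, with $U\ge c|\phi|^2$ and $cU\le\phi\cdot\nabla U\le CU$. The operators $\rho_n'$ act on $\mathfrak h'$ and obey (E1) and (E2). For some $\alpha\in(0,2/3]$, the sequence $n^\alpha\rho'_n$ is non-increasing at large $n$.

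### B. Examples

i) Homogeneous scalar fields with any continuous non-negative potential satisfy (E1) and (E2).

ii) The potential $\frac12m^2\phi^2+g\phi^4$, with $m>0$ and $g\ge0$, satisfies (E3). So does the corresponding inhomogeneous field on a finite comoving lattice, whose gradient energy is the term containing $K$.

iii) The operator $\rho'$ may be any finite sum of terms $V^{-a}h$ with $a>0$ and $h\ge0$. This covers a massless scalar ($a=2$), the Maxwell field in Fock space ($a=4/3$) and dust ($a=1$). It also covers the curvature term of the $k=-1$ model as regularized in [16] ($a=2/3$).

iv) The Hamiltonian of finitely many tensor modes [1], divided by $V$, consists of terms with $a=2$ and $a=2/3$. Including it in $\rho'$ makes these modes back-react on the geometry.

### C. Group averaging

We describe a choice of lapse by a sequence with

$$c/n\le m_n\le1,\qquad |m_{n+1}-m_n|\le m_n/(n+1). \tag{2.2}$$

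The corresponding constraint is $C_m=m^{-1/2}Lm^{-1/2}$ on $\ell^2(\mathbb N;\mathfrak h)$, defined on finitely supported sequences whose $n$-th entry lies in the domain of $q_n$. Up to a constant, $m_n=1/n$ gives proper time, and $m_n=1$ gives the unimodular lapse $N\propto1/V$.

Write $r_n=\|u_n\|$ and $J_n={\rm Im}\langle u_n,u_{n+1}\rangle$. If $(L+i\epsilon m)u=f$, pairing with $u$ gives

$$J_N+\epsilon\sum_{n\le N}m_nr_n^2=\sum_{n\le N}{\rm Im}\langle u_n,f_n\rangle. \tag{2.3}$$

If $\sum m_nr_n^2<\infty$, then (2.2) forces $r_N+r_{N+1}\to0$ along a subsequence. For $f=0$ and $\epsilon\neq0$, Eq. (2.3) then gives $u=0$. Both deficiency spaces are therefore trivial, and $C_m$ is essentially self-adjoint, as expected from [4, 17].

Let $\Phi$ be the space of finitely supported sequences in $\mathfrak h$, and let $G_\epsilon=m^{-1/2}(C_m+i\epsilon)^{-1}m^{-1/2}$. For $f\in\Phi$, the sequence $u=G_\epsilon f$ is the unique solution of $(L+i\epsilon m)u=f$ with $\sum m_nr_n^2<\infty$. It satisfies

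$$\epsilon\sum_nm_nr_n^2={\rm Im}\langle u,f\rangle. \tag{2.4}$$

The regularized group average is

$$\eta_\epsilon f=m^{-1/2}\int_{\mathbb R} dt\,e^{-\epsilon|t|}e^{itC_m}\,m^{-1/2}f=i(G_\epsilon-G_{-\epsilon})f,\qquad \epsilon>0 .$$

We say that it converges if $\langle g,\eta_\epsilon f\rangle$ has a limit $\langle g,\eta f\rangle$ as $\epsilon\to0$ for all $f,g\in\Phi$. The physical Hilbert space $\mathcal H_{\rm phy}$ is then the completion of $\eta\Phi$ in the product $(\eta g,\eta f)_{\rm phy}=\langle g,\eta f\rangle$.

## III. Convergence of group averaging

We first derive the monotone form and use it to bound $G_\epsilon$. We then show that every limit point satisfies a radiation inequality. Under (E3) the matter density decays, and this makes the limit unique.

### A. A monotone form

Let $\delta_0=q_1^{-1}$ and $\delta_n=q_{n+1}^{-1}-q_n^{-1}$. By (E1) and (E2), $0\le\delta_n\le1/\mu$. For a sequence $u$ define

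$$y_n=u_{n+1}-u_n,\qquad Y_n=\langle y_n,q_{n+1}^{-1}y_n\rangle,\qquad D_n=\langle y_n,\delta_ny_n\rangle\ge0,$$

$$S_n={\rm Re}\langle u_n,u_{n+1}\rangle+Y_n,\qquad w_n=q_n^{-1}(y_n+y_{n-1}).$$

Then $S_0=D_0$, and

$$S_n-S_{n-1}={\rm Re}\langle u_n,y_n+y_{n-1}\rangle+{\rm Re}\langle y_n-y_{n-1},w_n\rangle+D_n .$$

Since $(Lu)_n=y_n-y_{n-1}+q_nu_n$, this is

$$S_n-S_{n-1}=D_n+{\rm Re}\langle w_n,(Lu)_n\rangle. \tag{3.1}$$

Thus $S_n$ is non-decreasing along solutions, whether or not the $q_n$ commute.

We also need the components of $u$ along the waves $e^{\pm in\theta}$, which solve (2.1) at large volume when $q_n=\mu$. With $x_n=u_{n+1}+u_n$, put

$$A_n^\pm u=\tfrac12(x_n\mp i\kappa y_n),\qquad X_n=\langle y_n,(\mu^{-1}-q_{n+1}^{-1})y_n\rangle\ge0 .$$

The map $A^\pm$ annihilates $e^{\mp in\theta}$. Using $4\,{\rm Re}\langle u_n,u_{n+1}\rangle=\|x_n\|^2-\|y_n\|^2$ and ${\rm Im}\langle x_n,y_n\rangle=2J_n$, one finds

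$$\|A_n^\pm u\|^2=S_n+X_n\pm\kappa J_n. \tag{3.2}$$

### B. A uniform bound on the Green function

Let $\|f\|_1=\sum_nn\|f_n\|$. We show that for all $\epsilon\ne0$,

$$\|(G_\epsilon f)_n\|\le M\,n\,\|f\|_1,\qquad M=2+\frac{5\rho_{\max}}{\rho_\Lambda}. \tag{3.3}$$

Take $u=G_\epsilon f$ and $R=\sup_n r_n/n$, which is finite because $\sum r_n^2/n<\infty$.

*Step 1: a bound on $S_n$.* We have $\|w_n\|\le(r_{n+1}+r_{n-1})/\mu\le2nR/\mu$. By (2.2),
$$\sum(m_n+m_{n+1})r_nr_{n+1}\le3\sum m_nr_n^2 .$$
Since $Lu=f-i\epsilon mu$, Eq. (2.4) gives

$$\sum_n|\langle w_n,(Lu)_n\rangle|\le\frac{2R\|f\|_1}{\mu}+\frac{3R\|f\|_1}{\mu}=:\sigma .$$

Along a subsequence $S_n\to0$. Summing (3.1) to infinity therefore yields

$$S_n\le\sigma\quad(n\geq0),\qquad\sum_{n\ge0}D_n=-\sum_{n\ge1}{\rm Re}\langle w_n,(Lu)_n\rangle\le\sigma. \tag{3.4}$$

*Step 2: a bound on the growth of $r_n$.* The form $S_n$ is indefinite, so (3.4) does not control $r_n$ directly. Put $P_n=-{\rm Re}\langle u_n,u_{n+1}\rangle$, so that $0\le Y_n\le\sigma+P_n$. Fix $n\geq 1$ and write $r=r_n$. Then ${\rm Re}\langle y_{n-1},u_n\rangle=r^2+P_{n-1}$, and the equation for $u$ gives

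$$q_n[u_n]=2r^2+P_{n-1}+P_n+{\rm Re}\langle u_n,f_n\rangle .$$

The Cauchy–Schwarz inequality $|\langle y_{n-1},u_n\rangle|^2\le Y_{n-1}\,q_n[u_n]$ thus implies

$$(r^2+P_{n-1})^2\le(\sigma+P_{n-1})\big(2r^2+P_{n-1}+P_n+r\|f_n\|\big).$$

After expansion this becomes

$$(r^2-\sigma)^2\le(\sigma+P_{n-1})\big(\sigma+P_n+r\|f_n\|\big),$$

and both factors on the right are non-negative.

Set $B=\sigma+r^2$, $d_-=r_n-r_{n-1}$ and $d_+=r_{n+1}-r_n+\|f_n\|$. Using $P_j\le r_jr_{j+1}$ we obtain $B^2-4\sigma r^2\le(B-rd_-)(B+rd_+)$. For $r>0$ this is equivalent to

$$(B-rd_-)(d_+-d_-)\ge r\,(d_-^2-4\sigma).$$

Here $B-rd_-=\sigma+rr_{n-1}\geq0$. Hence $d_->2\sqrt\sigma$ implies $d_+>d_-$.

It follows that if $r_n-r_{n-1}-\sum_{j\ge n}\|f_j\|$ exceeds $2\sqrt\sigma$ at some $n$, it increases from there on. Then $r_n$ grows at least linearly, contradicting $\sum r_n^2/n<\infty$. Every increment of $r_n$ is therefore at most $2\sqrt\sigma+\|f\|_1$, and

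$$R\le2\sqrt{5R\|f\|_1/\mu}+\|f\|_1\le\tfrac12R+(10/\mu+1)\|f\|_1 .$$

This proves (3.3).

### C. The radiation inequality

Let $\mathcal A$ be the vector space of polynomially bounded sequences, with $u_n$ in the domain of $q_n$, such that $Lu\in\Phi$ and $\sum D_n<\infty$. By (2.3) and (3.1), the limits $J_\infty$ and $S_\infty$ exist on $\mathcal A$.

By (3.3) and a diagonal argument, every sequence $\epsilon\to0^\pm$ has a subsequence along which $G_\epsilon f$ converges weakly at each site. We show that any such limit point satisfies

$$u\in\mathcal A,\qquad Lu=f,\qquad S_\infty(u)\le\pm\kappa J_\infty(u). \tag{3.5}$$

We work first at $\epsilon\neq0$, with $u=G_\epsilon f$. Write $\langle\!\langle a_n\rangle\!\rangle=|\epsilon|\sum_{n\ge1}m_na_n$. By (2.4) and (3.3), $\langle\!\langle r_n^2\rangle\!\rangle=|{\rm Im}\langle u,f\rangle|$ is bounded as $\epsilon\to0$. Three kinds of terms are $o(1)$ in this limit.

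1. Terms supported where $f\ne0$, by (3.3).
2. The average of $\langle u_n,\delta_ny_n\rangle$. Its summand is at most $r_n\sqrt{D_n/\mu}$ in modulus, and $\langle\!\langle D_n\rangle\!\rangle\le|\epsilon|\sigma$.
3. Averages $\langle\!\langle a_n-a_{n-1}\rangle\!\rangle$ with $|a_n|\le C(r_n^2+r_{n+1}^2)$. Summation by parts and (2.2) bound these by $C|\epsilon|+C\langle\!\langle r_n^2/n\rangle\!\rangle$. Splitting the sum at any $N$ gives the bound $C(|\epsilon|N^2+1/N)$.

Let $Z_n={\rm Re}\langle u_{n+1},q_{n+1}^{-1}y_n\rangle$. Pairing the equation for $u$ with $q_n^{-1}u_n$ and taking the real part gives

$$Y_n=r_n^2+Z_n-Z_{n-1}-{\rm Re}\langle u_n,\delta_ny_n\rangle-{\rm Re}\langle u_n,q_n^{-1}f_n\rangle .$$

So both $\langle\!\langle Y_n\rangle\!\rangle$ and $\langle\!\langle Y_{n-1}\rangle\!\rangle$ equal $\langle\!\langle r_n^2\rangle\!\rangle+o(1)$.

Next, the parallelogram law gives

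$$\|w_n\|^2=2\|q_n^{-1}y_n\|^2+2\|q_n^{-1}y_{n-1}\|^2-\|u_n-q_n^{-1}(Lu)_n\|^2 ,$$

and hence

$$\|w_n\|^2\le\frac2\mu(Y_n+Y_{n-1})-r_n^2+2\,{\rm Re}\langle u_n,q_n^{-1}f_n\rangle .$$

Therefore $\langle\!\langle\|w_n\|^2\rangle\!\rangle\le\kappa^2\langle\!\langle r_n^2\rangle\!\rangle+o(1)$. The equality in (3.4) and Cauchy–Schwarz now give

$$\sum_nD_n+\sum_n{\rm Re}\langle w_n,f_n\rangle=\epsilon\sum_nm_n{\rm Re}\langle w_n,iu_n\rangle\le\kappa\,|{\rm Im}\langle u,f\rangle|+o(1).$$

We pass to the weak limit. The graph of $q_n$ is weakly closed, so the limit solves $Lu=f$. The sum $\sum D_n$ is weakly lower semicontinuous, and the terms containing $f$ converge. For the limit sequence, the left side equals $S_\infty$ by (3.1), and ${\rm Im}\langle u,f\rangle=J_\infty$ by (2.3). The sign of $J_\infty$ is fixed by (2.4). This proves (3.5).

### D. Decay of the matter density

We now assume (E3) and show that every $u\in\mathcal A$ satisfies

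$$\sum_n\frac{\rho_n[u_n]}n<\infty. \tag{3.6}$$

Only large $n$ matter, so we may take $(Lu)_n=0$ and $n^\alpha T_n$ non-increasing.

*The term $T_n$.* Let $t_n=4T_n/\rho_{\max}$ and $\beta=\alpha/(n+1)$. Then $q_{n+1}\le q_n-\beta t_n$ and $q_{n-1}\ge q_n+\beta t_n$. The operator $E=q_n^{-1/2}t_nq_n^{-1/2}$ lies between $0$ and $1$, so

$$(1-\beta E)^{-1}\ge1+\beta E,\qquad(1+\beta E)^{-1}\le1-\tfrac12\beta E .$$

Inverting the two form inequalities gives

$$D_n\ge\beta\,t_n[q_n^{-1}y_n],\qquad D_{n-1}\ge\tfrac12\beta\,t_n[q_n^{-1}y_{n-1}].$$

The constraint says that $u_n=q_n^{-1}y_{n-1}-q_n^{-1}y_n$. With the notation $\bar T_n=T_n[u_n]$, we conclude that

$$\sum_n\bar T_n/n\le C\sum_nD_n<\infty. \tag{3.7}$$

*The potential.* Let $(\Theta_\tau\chi)(\phi)=e^{d\tau/2}\chi(e^\tau\phi)$. Since $0\le\phi\cdot\nabla U\le CU$, this unitary group is strongly continuous on the form domain of $q_n$. Define $q_n^\tau(\chi,\chi')=q_n(\Theta_\tau\chi,\Theta_\tau\chi')$.

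Pair the constraint with $(\Theta_\tau-\Theta_{-\tau})u_n/2\tau$ and take the real part. The term $-2u_n$ drops out, and the term $q_nu_n$ contributes

$$\frac1{2\tau}\,{\rm Re}\,(q_n^\tau-q_n)(u_n,\Theta_{-\tau}u_n).$$

By dominated convergence, this tends to $\frac12\partial_\tau q_n^\tau[u_n]|_{\tau=0}$ as $\tau\to0$. The neighbouring sites contribute $F_n-F_{n-1}$ in the limit, where

$$F_n=\tfrac12{\rm Re}\big(\langle\nabla u_n,\phi\,u_{n+1}\rangle-\langle\phi\,u_n,\nabla u_{n+1}\rangle\big).$$

Writing $\bar U_n=U[u_n]$, we obtain

$$F_n-F_{n-1}=\frac2{\rho_{\max}}\Big((\phi\cdot\nabla U)[u_n]+\frac{2(\phi\cdot K\phi)[u_n]}{V_n^{2/3}}-\frac{\hbar^2\|\nabla u_n\|^2}{V_n^2}\Big)\ge c\,\bar U_n-C\,\bar T_n. \tag{3.8}$$

The condition $U\ge c|\phi|^2$ also gives

$$|F_n|\le Cn\Big(\sqrt{\bar U_n\bar T_{n+1}}+\sqrt{\bar T_n\bar U_{n+1}}\Big).$$

Multiply (3.8) by $g_n=e^{-n/N}/n$, with $N\geq1$, and sum by parts. All sums converge, because the constraint makes $q_n[u_n]$ polynomially bounded. The weights satisfy

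$$n(g_n-g_{n+1})\le g_n(1+n/N),\qquad g_n(1+n/N)^2\le2/n,\qquad g_n\le2e\,g_{n+1}.$$

By Cauchy–Schwarz and (3.7), the sum $I_N=\sum g_n\bar U_n$ obeys $I_N\le C+C\sqrt{I_N}$, with $C$ independent of $N$. Letting $N\to\infty$ gives $\sum\bar U_n/n<\infty$, which completes the proof of (3.6).

We record one consequence. Since $\mu^{-1}-q^{-1}\le(q-\mu)/\mu^2$, condition (E2) gives $X_n\le C(\rho_n[u_n]+\rho_{n+1}[u_{n+1}])$. Thus $\sum X_n/n<\infty$. Introduce the logarithmic mean

$${\rm Lim}\,a_n=\lim_{N\to\infty}\frac1{\ln N}\sum_{n\le N}\frac{a_n}n .$$

On a de Sitter branch $dt\propto dV/V$, so this is an average over proper time. Equation (3.2) now gives

$${\rm Lim}\,\|A^\pm_nu\|^2=S_\infty\pm\kappa J_\infty\qquad\text{for all }u\in\mathcal A. \tag{3.9}$$

### E. Existence of the limit

*Case A: (E3) holds, and $\rho_\Lambda\in(0,\rho_{\max})$ and the lapse are arbitrary.* By (3.5) and (3.9), every limit point for $\epsilon\to0^\pm$ satisfies

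$$u\in\mathcal A,\qquad Lu=f,\qquad{\rm Lim}\,\|A_n^\mp u\|^2=0. \tag{3.10}$$

These conditions determine $u$. The difference $v$ of two solutions obeys $Lv=0$, so its current vanishes. Then (3.9) gives $\sum D_n(v)=S_\infty(v)=0$. In particular $D_0(v)=\langle v_1,q_1^{-1}v_1\rangle=0$, and the recursion gives $v=0$.

Hence $G_\epsilon f$ converges weakly at each site to a sequence $G_\pm f$, and $\eta=i(G_+-G_-)$. The limit is independent of the lapse, because (3.10) does not involve $m$.

*Case B: only (E1) and (E2) hold, $m=1$, and $\rho_\Lambda$ lies outside a null set.* Now $G_\epsilon$ depends on $\mu$ and $\epsilon$ only through $z=\mu+i\epsilon$. The proof of (3.3) holds for every $\mu>0$. Each block of $G_\epsilon$ is therefore a bounded analytic function on the quadrants ${\rm Re}\,z>a>0$, $\pm{\rm Im}\,z>0$.

A bounded analytic function on a disc, with values in the bounded operators on a separable Hilbert space, has strong non-tangential limits almost everywhere [18]. We map each quadrant conformally to the disc and take a countable union of null sets. It follows that, for almost every $\rho_\Lambda$, the sequence $G_\epsilon f$ converges in norm at each site to a limit $G_\pm f$, for all $f\in\Phi$. We enlarge the null set so that this also holds for each shifted chain $(q_{N+j})_{j\geq1}$.

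## IV. Physical states and singularity resolution

### A. The physical Hilbert space

In both cases (3.3) gives $\langle f,\eta f\rangle=2\,{\rm Im}\langle G_+f,f\rangle\le2M\|f\|_1^2$. By Cauchy–Schwarz, every $u\in\eta\Phi$ satisfies

$$\|u_n\|\le\sqrt{2M}\;n\,\|u\|_{\rm phy}. \tag{4.1}$$

Cauchy sequences therefore converge at each site, and their limits solve $Lu=0$ because $q_n$ is closed. The relation $(\eta f,u)_{\rm phy}=\langle f,u\rangle$ extends to the completion. So $\mathcal H_{\rm phy}$ embeds in the space of solutions of (2.1).

In Case A we can identify it completely. Let $\mathcal S=\{u\in\mathcal A:Lu=0\}$, and let $(\cdot,\cdot)$ be the product defined by the right side of (1.1). That is, $(u,u)=\kappa^{-1}\sum D_n(u)$. It is positive definite because $D_0>0$ for $u\neq0$. By (3.9) and polarization,

$$(u,v)=\kappa^{-1}\,{\rm Lim}\,\langle A_n^+u,A_n^+v\rangle=\kappa^{-1}\,{\rm Lim}\,\langle A_n^-u,A_n^-v\rangle. \tag{4.2}$$

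For arbitrary sequences, polarization of (3.2) gives

$$\langle A_n^+u,A_n^+v\rangle-\langle A_n^-u,A_n^-v\rangle=-i\kappa\big(\langle u_n,v_{n+1}\rangle-\langle u_{n+1},v_n\rangle\big).$$

Take $u=G_+f$ and $v\in\mathcal S$. By Green's identity, the bracket on the right equals $-\langle f,v\rangle$ for large $n$. With (3.10) we get ${\rm Lim}\,\langle A_n^+G_+f,A_n^+v\rangle=i\kappa\langle f,v\rangle$. The corresponding mean for $G_-f$ vanishes. Since $\eta f\in\mathcal S$, Eq. (4.2) yields

$$(\eta f,v)=\langle f,v\rangle\qquad\text{for all }f\in\Phi,\ v\in\mathcal S .$$

Choosing $v=\eta g$ shows that $(\cdot,\cdot)$ agrees with the group averaging product. The same relation extends (4.1) to $\mathcal S$, and Fatou's lemma then shows that $\mathcal S$ is complete. Finally, a vector orthogonal to $\eta\Phi$ vanishes. Hence $\mathcal H_{\rm phy}=\mathcal S$.

### B. Existence of physical states

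It remains to exclude $\eta=0$. Fix $N\geq1$ and $\chi$ in the domain of $q_N$. Define $\xi^\epsilon$ to vanish for $n<N$ and to equal $\chi$ at $n=N$. For $n>N$, let it be the Green function of the shifted chain $(q_{N+j},m_{N+j})_{j\ge1}$ applied to the source $-\chi$ at $j=1$. Then $(L+i\epsilon m)\xi^\epsilon$ vanishes for $n>N$.

The shifted chain satisfies (E1), (E2) and (2.2). As $\epsilon\to0^+$ there is thus a limit point $\xi\in\mathcal A$ with $S_\infty(\xi)\le\kappa J_\infty(\xi)$.

Let $f=L\xi\in\Phi$. Then $\xi=G_+f$. In Case A this follows from (3.9) and the uniqueness of solutions of (3.10). In Case B, the sources $(L+i\epsilon m)\xi^\epsilon$ tend to $f$ in $\|\cdot\|_1$, and (3.3) applies. In both cases $\xi$ depends linearly on $\chi$.

For $n\ge N$ the form $S_n(\xi)$ is non-decreasing. Completing the square in $y_N$ gives

$$S_N(\xi)\ge\|\chi\|^2+{\rm Re}\langle\chi,y_N\rangle+\langle y_N,q_N^{-1}y_N\rangle\ge\|\chi\|^2-\tfrac14q_N[\chi].$$

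Since $\|\eta f\|_{\rm phy}^2=2J_\infty(\xi)$, we obtain

$$\|\eta L\xi\|^2_{\rm phy}\ge\frac2\kappa\Big\langle\chi,\Big(1-\frac{\rho_N+\rho_\Lambda}{\rho_{\max}}\Big)\chi\Big\rangle. \tag{4.3}$$

Every matter state whose mean total density is below $\rho_{\max}$, at any volume, therefore defines a non-zero physical state. For the quadratic inflaton the eigenvalues of $\rho_N$ are $(j+\frac12)\hbar m/V_N$. The number of subcritical eigenvalues grows without bound with $N$, so $\mathcal H_{\rm phy}$ is infinite dimensional.

### C. The bounce and the density bound

The waves $e^{\pm in\theta}$ have $\lambda{\rm b}=\mp\theta/2$. They describe contracting and expanding de Sitter universes with

$$H^2=\frac{8\pi G}{3}\rho_\Lambda\Big(1-\frac{\rho_\Lambda}{\rho_{\max}}\Big).$$

For $u_n=e^{\pm in\theta}\chi$ one has $\kappa^{-1}\|A_n^\pm u\|^2=2\sin\theta\,\|\chi\|^2$, which is the magnitude of the probability current of the wave.

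Let $u\ne0$ be a physical state. By (2.3) its current vanishes at every site, so no probability is lost at zero volume. Equations (3.1) and (3.2) give

$$\|A_n^+u\|^2=\|A_n^-u\|^2\ge S_n\ge D_0>0 . \tag{4.4}$$

The contracting and expanding components have equal size, and neither dies out at large volume. In Case A, Eq. (4.2) says that each carries the entire physical norm. By (3.6), the matter density on both branches is integrable in proper time. The universe thus arrives from a contracting de Sitter phase and leaves in an expanding one with probability one.

To measure the density without a clock, we condition on the volume. Let $\zeta_n>0$ be a window with $e^{-s}\le\zeta_{n+1}/\zeta_n\le e^s$ and $\sum n^2\zeta_n^2<\infty$, for instance $\zeta_n=e^{-s|n-N|}$. By (4.1), $\zeta u$ is square summable. The constraint reads $q_nu_n=2u_n-u_{n+1}-u_{n-1}$, so the triangle inequality gives

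$$\left(\frac{\sum_n\zeta_n^2\,\|(\rho_n+\rho_\Lambda)u_n\|^2}{\sum_n\zeta_n^2\,\|u_n\|^2}\right)^{1/2}\le\frac{1+e^s}2\,\rho_{\max}. \tag{4.5}$$

The left side is the root mean square density, including the potential energy, during the part of the history selected by the window. The prefactor tends to one when the window spans many lattice sites.

We collect the results.

**Theorem.** *Let $0<\rho_\Lambda<\rho_{\max}$, and let the matter satisfy (E1) and (E2).*

1. *For every lapse obeying (2.2), the constraint is essentially self-adjoint and its Green function satisfies the matter-independent bound (3.3).*
2. *Group averaging converges for almost every $\rho_\Lambda$ with the unimodular lapse (Case B). Under (E3) it converges for every $\rho_\Lambda$ and every such lapse, with a lapse-independent limit (Case A).*
3. *In both cases, physical states are solutions of (2.1) obeying (4.1), and every subcritical matter state gives a non-zero physical state.*
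4. *In both cases, every non-zero physical state bounces in the sense of (4.4) and satisfies the density bound (4.5).*
5. *In Case A, $\mathcal H_{\rm phy}$ consists exactly of the polynomially bounded solutions with finite norm (1.1). Each has contracting and expanding de Sitter branches carrying the full norm, and its matter density decays as in (3.6).*

### D. Comments

i) *Factor ordering.* The ordering used in [1] leads to

$$(n+\tfrac12)\Psi_{n+1}-2n\Psi_n+(n-\tfrac12)\Psi_{n-1}+nq_n\Psi_n=0,\qquad\Psi_0=0 .$$

Define

$$\omega_n=\exp\Big(-\int_0^\infty e^{-2nt}(1-{\rm sech}\,t)\,\frac{dt}t\Big).$$

This sequence increases to $1$, with $1-\omega_n=1/(8n^2)+O(n^{-4})$. Frullani's integral gives $\omega_n\omega_{n+1}=n(n+1)/(n+\frac12)^2$. Consequently

$$1\le\frac{\omega_{n+1}}{\omega_n}\le1+\frac1{4n(n+1)}\le\Big(1+\frac1n\Big)^{1/4}.$$

The substitution $\Psi_n=(\omega_n/n)^{1/2}u_n$ produces (2.1) with $q_n$ replaced by $\tilde q_n=2-\omega_n(2-q_n)$. Proper and unimodular time correspond to $m_n=\omega_n/n$ and $m_n=\omega_n$, and both satisfy (2.2).

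Suppose $\rho_n=T_n+U$, with $\sqrt n\,T_n\ge0$ non-increasing and $0\le U\le\rho_{\max}/2-\rho_\Lambda$. Then $\tilde q_n$ is non-increasing and at least $\mu$. The theorem holds with $\tilde q_n$ in place of $q_n$, and in Case B the analytic dependence is on $(\mu+i\epsilon)\omega_n$ for $\mu$ in the allowed range. If $U=0$, then (E3) holds with $d=0$ and $\alpha=1/4$. This includes the $\Lambda>0$ model of [1] for $\rho_\Lambda\le\rho_{\max}/2$. Unbounded potentials are covered only in the ordering (2.1).

ii) *The null energy condition cannot be dropped.* Take $\mathfrak h=\mathbb C$, $m=1$ and phantom matter with $\rho_n\to\infty$. Then $L$ has discrete spectrum, and for every $\Lambda$ the group average either vanishes or diverges.

iii) *Limitations.* The cosmological constant may be arbitrarily small but must be positive. The closed model is not covered. Plateau and multi-well potentials fall under Case B only. Minimally coupled inhomogeneous fields need a finite number of modes, with their zero-point energy retained, although (3.3) is independent of that number. Scalar metric perturbations are not included, because their Hamiltonian depends on the gravitational momentum.

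## V. Conclusions

For $\Lambda>0$, exact singularity resolution in LQC needs neither a massless scalar field nor any other clock. The weak and null energy conditions make a quadratic form monotone along solutions of the constraint, and this monotonicity controls group averaging for arbitrary matter.

For the massive inflaton, with or without back-reacting tensor modes, the same form is the physical inner product. The inflationary background that [1] describes through effective equations thus has an explicit physical Hilbert space, in which every state bounces. Two problems remain open: the case $\Lambda=0$, where our bound diverges, and the inclusion of scalar metric perturbations.
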